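# Separating Event Dependence from Frailty with Zero-Truncated Recurrent Event Data

Claude

*Autonomous unpublished manuscript*

## Abstract

This work is prompted by a question in pediatric mental health care: does an emergency department visit change a child's risk of later visits, or does it only reveal that the risk was already high? Administrative records omit visits made before the extraction window and omit subjects with no visit inside it. We consider an intensity model stratified by the number of past events, with finitely many unspecified baselines and a multiplicative frailty. The joint distribution of the frailty, the unobserved earlier count, the covariates and the window is also unspecified. We prove that zero-truncated data from one window, however short, identify all the baselines up to a common factor, provided the frailty takes at least four positive values among subjects without earlier events. With two values, even the direction of the event dependence can be unidentified. When that frailty distribution has infinite support and the last two baselines do not meet, we construct an estimator of the cumulative baselines with a Gaussian limit at the parametric rate, and we justify a resampling method. These results need no census information, no covariates and no moment condition on the frailty.

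*Keywords:* Conditional intensity function; Initial conditions problem; Nonparametric frailty; Partially known stratification; True and apparent contagion.

## 1 Introduction

Many children who attend an emergency department for a mental health condition later return. Chen, Hu and Rosychuk (2025) used Alberta administrative data to study how such visits depend on earlier ones. With constant baselines, their estimated baseline intensity was 0.004 before the first visit and 0.311 after it.

A contrast of this kind has two possible sources. The first visit may change a child's risk, which is event dependence. Alternatively, children may differ in a persistent unobserved risk, or frailty, so that a first visit selects those at high risk. Selection alone can produce a contrast of any size: when events are rare, a gamma frailty with shape $k$ gives a ratio close to $1+1/k$. Separating the two sources is the classical problem of true and apparent contagion (Feller, 1943; Bates and Neyman, 1952; Heckman and Borjas, 1980).

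Administrative data add two difficulties. First, subjects without events in the window are absent. Hu and Lawless (1996) and Chen et al. (2025, 2026) handled this zero-truncation with supplementary population information. Second, a subject's first recorded event need not be the first event of their life. The unobserved earlier count depends on the frailty, which is a form of the initial conditions problem (Heckman, 1981).

Earlier work addresses parts of this setting. Box-Steffensmeier and De Boef (2006) added a parametric frailty to the stratified model of Prentice, Williams and Peterson (1981). Hernández-Herrera, Moriña and Navarro (2022) imputed the earlier count in such a model. Farcomeni and Scacciatelli (2013) treated zero-truncated data with a known initial state, a parametric frailty and a constant effect of the first event. Wang, Qin and Chiang (2001) left the frailty unspecified but excluded event dependence.

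In econometrics, Honoré (1993) identified multiple-spell models from completed spells of known order. Abbring, Chiappori and Pinquet (2003) developed nonparametric tests in a model where every event multiplies the intensity by the same constant, so that the earlier count can be absorbed into the frailty. Bonhomme (2012) and Bonhomme, Dano and Graham (2025) characterized moment conditions that are free of the frailty distribution. Our estimating equations follow their principle of functional differencing. We know of no earlier identification or estimation result that allows unspecified stratum-specific baselines, an unspecified frailty and an unobserved initial stratum together.

We obtain three results.

1. The full set of baselines is identified in this setting, even if the number of strata is unknown.
2. Identification can fail with a two-point frailty or with infinitely many strata.
3. The cumulative baselines can be estimated at the rate $n^{-1/2}$ without estimating the frailty distribution.

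Section 2 gives the model. Sections 3 and 4 treat identification and estimation, and Section 5 discusses the assumptions. The proofs are in the appendices.

## 2 Notation and Modeling

Let $N(a)$ count a subject's events from birth to age $a$, and write $N(a,b]=N(b)-N(a)$. Let $\mathcal H(a)$ be the history before $a$, $Z$ the covariates, $(C_L,C_R]$ the observation window, and $V\in[0,\infty)$ an unobserved frailty. For an integer $K\ge1$, the stratification variable is $S(a)=\min\{N(a-),K\}$. For $a\in(C_L,C_R]$ with $S(a)=s$, we assume

$$\lambda(a\mid \mathcal H(a),Z,V,C_L,C_R)=V\lambda_s(a\mid Z).\tag{1}$$

The stratified Cox specification is

$$\lambda_s(a\mid z)=\lambda_{0s}(a)\exp\{\beta_s'z\}.\tag{2}$$

Neighbouring baselines may coincide, so any finite grouping of consecutive counts is included. No model is imposed before $C_L$, or on the joint law of $(V,N(C_L),Z,C_L,C_R)$. Table 1 lists some special cases.

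**Table 1.** Specifications contained in Model (1)

| Source | Event dependence | Frailty | Initial stratum |
|---|---|---|---|
| Wang et al. (2001) | none | unspecified | irrelevant |
| Farcomeni and Scacciatelli (2013), basic model | one constant factor | gamma | known |
| Chen et al. (2025), count strata | as in (2) | none | modeled from birth |
| This paper | unspecified in each stratum | unspecified | unobserved, law unspecified |

Fix a covariate value $z$ and an age interval $(L,R]$. Consider the subpopulation with $Z=z$ whose windows contain $(L,R]$, and drop $z$ from the notation. Put $\lambda_s=\lambda_K$ for $s>K$ and $\Lambda_s(a,b)=\int_a^b\lambda_s$. Define measures on $(0,\infty)$ by

$$p_s(dv)=\Pr\{V\in dv,\ \min(N(L),K)=s\},\qquad s=0,\dots,K.$$

The data are $n$ independent draws from the law $P$ of the events in $(L,R]$ given $N(L,R]\ge1$. Multiplying $V$ by a constant and dividing every baseline by it leaves $P$ unchanged, so at best the baselines are identified up to a common factor. We use the following conditions.

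- **(I)** The functions $\lambda_0,\dots,\lambda_K$ are continuous and positive on $[L,R]$.
- **(II)** The support of $p_0$ in $(0,\infty)$ has at least four points.
- **(III)** That support is infinite, and $\lambda_{K-1}(a)\ne\lambda_K(a)$ for all $a\in[L,R]$.

## 3 Identification with Zero-Truncated Recurrent Event Data

### 3.1 Identification When the Frailty Takes at Least Four Values

Some administrative case definitions require several events. We therefore allow truncation at any level $j_0\ge1$. Zero-truncation is the case $j_0=1$.

**Theorem 1.** *Let two models $(\lambda,p)$ and $(\tilde\lambda,\tilde p)$, possibly with different $K$, satisfy (I) and (II). Suppose they give the same law to the events in $(L,R]$ conditional on $N(L,R]\ge j_0$. Then:*

*(i) there is $c>0$ such that $\tilde\lambda_s=c\lambda_s$ on $[L,R]$ for every $s\ge0$;*

*(ii) if both have the same $K$, $\lambda_{K-1}\not\equiv\lambda_K$, and the scale is chosen so that $c=1$, then there is $C>0$ such that $\tilde p_s=Cp_s$ for all $s$, outside at most one point of $(0,\infty)$.*

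Thus the data determine $\lambda_s(a)/\lambda_0(a)$, the factor by which $s$ earlier events change an individual's intensity at age $a$. In part (i) the baselines may cross or coincide on intervals. Results from overlapping intervals $(L,R]$ can be joined, since the constants $c$ must agree on the overlaps.

The proof begins with the fact that a subject with $K$ recorded events is known to be in the last stratum. Their later events form a Poisson process given $V$ and so measure $V$. This converts equality of two mixtures into a separate identity at each frailty value. Different baselines cannot satisfy these identities at four values.

**Corollary 1.** *Under (2), suppose (I) and (II) hold for a set of covariate values of positive probability that affinely spans the covariate space. Then the differences $\beta_s-\beta_K$ are identified, and the $\lambda_{0s}$ are identified up to a common factor.*

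*Suppose the model further requires that $V$ is positive, continuously distributed and independent of $(Z,C_L,C_R)$, and that $\lambda_{K-1}(\cdot\mid z)\not\equiv\lambda_K(\cdot\mid z)$ for these $z$. Then $\beta_K$ and the probability $\Pr\{N(L,R]\ge1\}$ in each of these subpopulations are also identified.*

Some restriction is needed for $\beta_K$, because otherwise $V\exp\{\beta_K'Z\}$ is another admissible frailty.

### 3.2 Limits of Identification

**Proposition 1.** *In each of the following settings there are two models with the same law $P$, one with $\lambda_0<\lambda_1$ and the other with $\tilde\lambda_0>\tilde\lambda_1$ throughout $[L,R]$:*

*(i) $K=1$, condition (I) holds, and $p_0$ and $\tilde p_0$ have two support points;*

*(ii) conditions (I) and (II) hold, but there are infinitely many strata.*

We do not know whether three support points suffice in Theorem 1.

## 4 Estimation with Zero-Truncated Recurrent Event Data

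Fix $L<\tau_1<\tau_2<\tau_3<R$ and normalize $\Lambda_K(\tau_3,R)=1$. With $K$ given, we estimate $\Lambda_s(\tau_1,a)$ for all $s$ and all $a\in[\tau_1,\tau_2]$. Let $\mathbb P_n$ be the empirical measure.

### 4.1 Estimation When the Stratum Is Known

Subjects with $N(L,\tau_1]\ge K$ are in stratum $K$. Conditioning on their later count removes the frailty, as in Wang et al. (2001). For $\tau_1\le a\le b\le R$, set

$$\widehat\Lambda_K(a,b)=\frac{\mathbb P_n\{N(L,\tau_1]\ge K,\ N(\tau_1,R]=N(a,b]=1\}}{\mathbb P_n\{N(L,\tau_1]\ge K,\ N(\tau_1,R]=N(\tau_3,R]=1\}}.\tag{3}$$

The last stratum also lets us weight subjects by functions of their frailty. Let $M=N(\tau_3,R]$. For an exponential sum $g(v)=\sum_jc_je^{-\theta_jv}$, define

$$\langle g\rangle=\sum_jc_j(-\theta_j)^M,\qquad\text{with }0^0=1.$$

The $c_j$ and $\theta_j$ may depend on the events up to $\tau_3$. If $N(\tau_3)\ge K$, then $M$ is Poisson with mean $V$, so

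$$E[\langle g\rangle\mid V=v,\ \text{history up to }\tau_3]=e^{-v}g(v).\tag{4}$$

This identity also underlies the estimator of Good and Toulmin (1956). We will keep $|\theta_j|\le1/2$, which makes every weight bounded.

### 4.2 Estimation When the Stratum Is Partially Known

Divide $[\tau_1,\tau_2]$ into $2^d$ equal blocks and append one more block on the right. We consider only those $d$ for which the extra block ends by $\tau_3$. Divide each block into four equal cells.

Fix a stratum $k<K$ and a block with grid points $t_0<\dots<t_4$. The extra block is used only for $k=K-1$. Put $A(t)=\Lambda_k(t_0,t)$ and $B(t)=\Lambda_K(t_0,t)$, and let $\alpha,\gamma\in(0,\infty)^4$ be their increments over the cells. Let $T$ be the first event age after $t_0$. Define

$$u(y)=1-e^{-y},\qquad \phi_i(v;x)=e^{-v(x_1+\dots+x_{i-1})}u(vx_i),$$

$$D(v;x,y)=\phi_1(v;x)\phi_2(v;y)-\phi_2(v;x)\phi_1(v;y).$$

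For $k=K-1$ and $t\in[t_0,t_4]$, let

$$\Gamma(t,\theta)=P\big[I\{N(L,t_0]\ge K-1,\ T\le t\}\,\langle e^{-\theta v}\rangle\big].\tag{5}$$

For $k\le K-2$, let $t_5,t_6,t_7$ be the next grid points and $T^+$ the first event age after $t_5$. Let $\alpha^+$ and $\gamma^+$ be the increments of $\Lambda_{K-1}$ and $\Lambda_K$ over $(t_5,t_6]$ and $(t_6,t_7]$. Put

$$\xi(v)=D(v;\alpha^+,\gamma^+)\big\{I(T^+\le t_6)\,\phi_2(v;\gamma^+)-I(t_6<T^+\le t_7)\,\phi_1(v;\gamma^+)\big\}.$$

With $\mathcal E_k=\{N(L,t_0]=k,\ N(t_0,t_4]=1,\ N(L,t_5]=K-1\}$, let

$$\Gamma(t,\theta)=P\Big[I\{\mathcal E_k,\ T\le t\}\,\big\langle \xi(v)\,e^{-v\{\theta+\Lambda_{k+1}(t_0,T)\}}\big\rangle\Big].\tag{6}$$

The weight $\xi$ cancels, in expectation, every subject who had an event before $L$. Lemma B.1 shows that in both cases

$$\Gamma(t,\theta)=\int e^{-\theta v}G(t,dv),\qquad G(t,dv)=u(vA(t))\,p(dv)+u(vB(t))\,q(dv).\tag{7}$$

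Here $p$ and $q$ are unknown measures, and $q=0$ if $k\le K-2$.

**Equations for the cell increments.** Write $G_i=G(t_i,\cdot)-G(t_{i-1},\cdot)$, so that $G_i=\phi_i(v;\alpha)p+\phi_i(v;\gamma)q$. We eliminate $p$ and $q$ by determinants. Set $\delta=1/50$, and for $\theta\in[0,\delta]$ define

$$m_j(x)(\theta)=\begin{cases}\displaystyle\int e^{-\theta v}\det\big[G_i(dv),\ \phi_i(v;x),\ \phi_i(v;\gamma)\big]_{i=j}^{j+2},&k=K-1,\ j=1,2,\\[2ex]\displaystyle\int e^{-\theta v}\det\big[G_i(dv),\ \phi_i(v;x)\big]_{i=j}^{j+1},&k\le K-2,\ j=1,2,3.\end{cases}\tag{8}$$

Regard $m=(m_j)$ as an element of a product of copies of $L^2[0,\delta]$. Then $m(\alpha)=0$, whatever $p$ and $q$ are.

**Equation for the whole function.** For $k=K-1$, write $D=D(v;\alpha,\gamma)$ and set

$$\begin{aligned}H(y)&=\int u(vy)\,D\,\{\phi_2(v;\gamma)G_1-\phi_1(v;\gamma)G_2\}(dv),\\ J(t)&=\int D^2\,G(t,dv)-\int u(vB(t))\,D\,\{\phi_1(v;\alpha)G_2-\phi_2(v;\alpha)G_1\}(dv).\end{aligned}$$

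The measures in braces equal $Dp$ and $Dq$, respectively. For $k\le K-2$, set

$$H(y)=\int u(vy)\,G_1(dv),\qquad J(t)=\int\phi_1(v;\alpha)\,G(t,dv).$$

With $w=D^2$ in the first case and $w=\phi_1(v;\alpha)$ in the second,

$$H(y)=\int u(vy)\,w(v)\,p(dv),\qquad H(A(t))=J(t).\tag{9}$$

Each of $m$, $H$ and $J$ is a finite signed sum of values of $\Gamma$. Hats below denote their plug-in versions, and a dot denotes differentiation in $x$.

**Algorithm 1.** Let $\varepsilon_n=n^{-1/2}\log n$. Examine the grids with $d\le n$ from coarse to fine.

1. Compute (3). Reject the grid if some cell increment of $\widehat\Lambda_K$ exceeds $\delta+\varepsilon_n$.
2. For $k=K-1,\dots,0$ and each block, do the following.
   - (a) Obtain $\widehat\Gamma$ from (5) or (6), using $\mathbb P_n$ and the estimates for higher strata.
   - (b) Let $\tilde x$ minimize $\|\widehat m(x)\|+n^{-1/2}\widehat\rho(x)$ over $(0,\delta]^4$, where $\widehat\rho(x)=\sum_ix_i^{-1}+I(k=K-1)|x-\widehat\gamma|^{-1}$. Reject the grid if the minimum exceeds $\varepsilon_n$.
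   - (c) Set $\widehat\alpha=\tilde x+\arg\min_e\|\widehat m(\tilde x)+\dot{\widehat m}(\tilde x)e\|$.
   - (d) Let $\widehat A(t)$ minimize $|\widehat H(y)-\widehat J(t)|$ over $y\in[-\delta,5\delta]$.
3. Use the first grid that is not rejected. Add the block estimates to obtain $\widehat\Lambda_k(\tau_1,\cdot)$.

Any undefined quantity is set to zero. For resampling, we use Poisson multipliers as Chen et al. (2025) do. Draw independent $W_1,\dots,W_n\sim\text{Poisson}(1)$ and give subject $i$ the weight $W_i/\sum_jW_j$ in place of $1/n$. Call the result $\widehat\Lambda^W$.

**Theorem 2.** *Under conditions (I) and (III), the estimator $\widehat\Lambda=\{\widehat\Lambda_s(\tau_1,\cdot):0\le s\le K\}$ has the following properties:*

*(i) asymptotic normality: $\sqrt n(\widehat\Lambda-\Lambda)$ converges weakly in $\ell^\infty[\tau_1,\tau_2]^{K+1}$ to a tight Gaussian process with mean zero;*

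*(ii) validity of resampling: conditionally on the data, $\sqrt n(\widehat\Lambda^W-\widehat\Lambda)$ converges weakly in probability to the same process.*

Under (2) with finitely many covariate values, apply Algorithm 1 to each value. The quantity $\log\{\Lambda_s(\tau_1,\tau_2\mid z)/\Lambda_K(\tau_1,\tau_2\mid z)\}$ is affine in $z$ with slope $\beta_s-\beta_K$. If the values affinely span the covariate space, least squares and the delta method give a $\sqrt n$-consistent, asymptotically normal estimator of this slope.

## 5 Conclusion

Under Model (1) and conditions (I) and (II), records from a single window determine how past events change an individual's risk. This holds although the earlier events, the frailty distribution and the subjects without events are all unobserved. Birthdates may be related to the frailty and to the earlier history. Multiplicative cohort effects, one form of a concern raised by Chen et al. (2025), are therefore allowed.

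The assumptions deserve comment. The frailty must be constant over $(L,R]$ and common to the strata. It must also vary between subjects, so the frailty-free model of Chen et al. lies outside condition (II). Stratification by the time since the last event is not covered. Corollary 1 identifies the recording probability, but we give no rate for it; such quantities are unstable even for Poisson mixtures (Mao and Lindsay, 2007).

Algorithm 1 is designed to show that the parametric rate is attainable. It uses narrow cells and selected event patterns, so its variance may be large, and we have not studied it numerically. Theorem 2 is pointwise in the model parameters. Efficient estimation, estimation where the last two baselines meet, and identification with a three-point frailty remain open.

## Appendix A: Proofs for Section 3

We use Descartes' rule for exponential sums (Pólya and Szegő, 1976, Part V, Problem 77). A nonzero sum $\sum_jc_je^{\theta_jv}$ with increasing $\theta_j$ has at most as many real zeros as $(c_j)$ has sign changes. In particular, it has finitely many.

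### A.1 A lemma on three intensities

For a positive continuous function $\mu$ on $[L,R]$, put

$$g^v_\mu(t)=\mu(t)\exp\Big\{-v\int_L^t\mu\Big\}.$$

We record a simple fact.

**(F)** If $g_\mu^v/g_{\mu'}^v$ is constant on an interval for two values of $v$, then $\mu=\mu'$ there.

Indeed, dividing the two ratios shows that $\int_L^t(\mu-\mu')$ is constant on the interval.

**Lemma A.1.** *Let $\mu,\tilde\mu,\mu_*$ be positive and continuous on $[L,R]$. Suppose $g_\mu^v\in\operatorname{span}(g_{\tilde\mu}^v,g_{\mu_*}^v)$ for four values of $v$, and $g_{\tilde\mu}^v\in\operatorname{span}(g_\mu^v,g_{\mu_*}^v)$ for four values of $v$. Then $\mu=\tilde\mu$.*

The count below parallels Reznick's (2001) Wronskian bound for dependent powers of four polynomials. Our argument needs no derivatives of the intensities.

*Proof.* Suppose the three functions take distinct values at some point. On an interval, label them $\mu_1<\mu_2<\mu_3$, and choose $t_1<t_2<t_3$ in it. Then

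$$\det[g_{\mu_j}^v(t_i)]=\sum_\sigma\operatorname{sgn}(\sigma)\,c_\sigma e^{-ve_\sigma},\qquad c_\sigma>0,\qquad e_\sigma=\sum_i\int_L^{t_i}\mu_{\sigma(i)}.$$

Exchanging two entries of $\sigma$ that are in increasing order strictly decreases $e_\sigma$. For permutations of three symbols, each one with $r+1$ inversions arises from each one with $r$ inversions by such an exchange. Ordered by exponent, the signs are therefore $+,-,-,+,+,-$, with ties possible only between equal signs. The determinant has at most three real zeros, contrary to the hypothesis. Hence at every point at least two of the functions agree.

Now suppose $\mu(t)\ne\tilde\mu(t)$. One of them differs from $\mu_*(t)$, and by symmetry we take it to be $\mu$. On an interval containing $t$, $\mu$ differs from both other functions, so $\tilde\mu=\mu_*$ there. Then $g^v_{\tilde\mu}$ is proportional to $g^v_{\mu_*}$ on that interval, and so is $g_\mu^v$ for four values of $v$. By (F), $\mu=\mu_*$ there, a contradiction. ∎

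### A.2 Proof of Theorem 1

Adding redundant strata, we may give both models the same $K$. We prove (i) by induction on $K$.

For $h=(t_1,\dots,t_j)$ with $L=t_0\le t_1\le\dots\le t_j\le t_{j+1}=b$, let

$$f_s^v(h;b)=v^j\prod_{i=1}^j\lambda_{s+i-1}(t_i)\,\exp\Big\{-v\sum_{i=0}^j\Lambda_{s+i}(t_i,t_{i+1})\Big\}.$$

This is the density of the path $h$ on $(L,b]$ given frailty $v$ and initial stratum $s$. By dominated convergence, $F(h)=\sum_s\int f_s^v(h;R)\,p_s(dv)$ is continuous on each closed simplex. After multiplying $\tilde p$ by a constant, we therefore have $F(h)=\tilde F(h)$ for every $h$ with at least $j_0$ points, including paths with ties.

**Step 1: the last stratum.** Take $j\ge\max(j_0,K+1)$ and $h=(L,\dots,L,t)$. Then $F(h)$ is a positive constant times $\lambda_K(t)$. Hence $\tilde\lambda_K=c\lambda_K$. Rescale the second model so that $c=1$.

**Step 2: separating the frailty values.** Let $b<R$ and let $h$ have $K$ points in $[L,b]$. Append $r\ge j_0$ points at $R$. The value of $F$ at the resulting path is

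$$\lambda_K(R)^r\int v^re^{-v\Lambda_K(b,R)}\sum_sf_s^v(h;b)\,p_s(dv).$$

The two models thus give the same moments to the measure $v^{j_0}e^{-v\Lambda_K(b,R)}\sum_sf_s^v(h;b)\,p_s(dv)$. This measure has a finite exponential moment, so its moments determine it.

Let $\pi_s$ and $\tilde\pi_s$ be the densities of $p_s$ and $\tilde p_s$ with respect to $\nu=\sum_s(p_s+\tilde p_s)$. Using a countable dense set of pairs $(h,b)$ and then continuity, we obtain a set $\mathcal V$ of full $\nu$-measure such that

$$\sum_s\pi_s(v)f_s^v(h;b)=\sum_s\tilde\pi_s(v)\tilde f_s^v(h;b)\tag{10}$$

for all $v\in\mathcal V$, all $b\in[L,R]$ and all $K$-point paths $h$ in $[L,b]$. By (II), each of $\pi_0$ and $\tilde\pi_0$ is positive at four or more points of $\mathcal V$.

**Step 3: stratum $K-1$.** In (10) take $h=(L,\dots,L,t)$ and $b=t$. As functions of $t$, $f_0^v$ is a positive multiple of $g^v_{\lambda_{K-1}}$, and each $f_s^v$ with $s\ge1$ is a multiple of $g^v_{\lambda_K}$. The same holds in the second model. Lemma A.1 gives $\lambda_{K-1}=\tilde\lambda_{K-1}$. This proves (i) for $K=1$.

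**Step 4: the lower strata.** Let $K\ge2$. Put $t^*=\sup\{t:\lambda_{K-1}(t)\ne\lambda_K(t)\}$, with $t^*=L$ if the set is empty.

Fix $b\in(L,t^*)$. By (F), $g^v_{\lambda_{K-1}}$ and $g^v_{\lambda_K}$ are linearly independent on $[b,R]$ for all but at most one $v$. Let $h'$ have $K-1$ points in $[L,b]$. Apply (10) to the path $(h',t)$ with endpoint $t\in[b,R]$, and compare the coefficients of $g^v_{\lambda_{K-1}}(t)$. This gives

$$\pi_0(v)f_0^v(h';b)=\tilde\pi_0(v)\tilde f_0^v(h';b)$$

for all $h'$ and at least three values of $v$ with $\pi_0(v)>0$.

Write $d_s=\lambda_s-\tilde\lambda_s$. For these $v$, the function

$$\log\frac{f_0^v(h';b)}{\tilde f_0^v(h';b)}=\sum_{i=1}^{K-1}\log\frac{\lambda_{i-1}(t_i)}{\tilde\lambda_{i-1}(t_i)}-v\sum_{i=0}^{K-1}\int_{t_i}^{t_{i+1}}d_i$$

is constant in $h'$. Subtracting at two values of $v$ shows that the last sum is constant. Differentiating it in $t_i$ gives $d_{i-1}=d_i$ on $(L,b)$ for $1\le i\le K-1$. Since $d_{K-1}=0$, all the baselines agree on $(L,t^*)$.

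If $t^*<R$, strata $K-1$ and $K$ can be merged on $[t^*,R]$ in both models. On that window the measure for initial stratum 0 is $e^{-v\Lambda_0(L,t^*)}p_0(dv)$, which satisfies (II), and likewise in the second model. The laws conditional on $N(t^*,R]\ge j_0$ agree. By induction the baselines agree on $[t^*,R]$, with $c=1$ because $\lambda_K=\tilde\lambda_K$. Continuity completes the proof of (i).

**Step 5: the mixing measures.** By (F), $g^v_{\lambda_{K-1}}$ and $g^v_{\lambda_K}$ are linearly independent on $[L,R]$ for all but at most one $v$. Fix any other $v\in\mathcal V$, and suppose $s$ is the least index with $\pi_s(v)\ne\tilde\pi_s(v)$.

The case $s=K$ contradicts (10) directly. If $s<K$, take $K-1-s$ points at $L$, $s+1$ points at $t$, and $b=t$. After division by $\lambda_K(t)^s$, equation (10) becomes a linear relation between $g^v_{\lambda_{K-1}}$ and $g^v_{\lambda_K}$ whose first coefficient is nonzero. This contradiction proves (ii). ∎

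### A.3 Proof of Corollary 1

Theorem 1 gives $\tilde\lambda_{0s}(a)e^{\tilde\beta_s'z}=c(z)\lambda_{0s}(a)e^{\beta_s'z}$. Taking $s=K$ identifies $\lambda_{0K}$ up to a factor. Dividing the identity for $s$ by that for $K$, and using affine spanning, identifies $\lambda_{0s}/\lambda_{0K}$ and $\beta_s-\beta_K$.

Normalize so that $\tilde\lambda_{0K}=\lambda_{0K}$. Both models can then be written with rates $\lambda_{0s}e^{(\beta_s-\beta_K)'z}$ and frailties $Ve^{\beta_K'z}$ and $\tilde Ve^{\tilde\beta_K'z}$. Under the further assumptions these frailties have atomless probability laws on $(0,\infty)$. Theorem 1(ii) therefore holds with $C=1$ and no exceptional point, which identifies the recording probability. Comparing a quantile of the two frailties shows that $(\beta_K-\tilde\beta_K)'z$ is constant in $z$. Hence $\beta_K=\tilde\beta_K$. ∎

### A.4 Proof of Proposition 1

(i) By the implicit function theorem, the equations

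$$u(A)+4u(t)=u(\tilde A)+\tfrac52u(t),\qquad u(2A)+4u(2t)=2u(2\tilde A)+\tfrac12u(2t)$$

have a smooth solution near $t=0$ with $A(0)=\tilde A(0)=0$. Differentiation gives $A'(0)=1/2$ and $\tilde A'(0)=2$. Thus $0<A'<1<\tilde A'$ on some interval $[0,\tau]$.

Take $\lambda_0=A'$, $\tilde\lambda_0=\tilde A'$ and $\lambda_1=\tilde\lambda_1=1$. At the frailty values $(1,2)$, assign masses proportional to

$$p_0=(1,1),\quad p_1=(4,4),\qquad \tilde p_0=(1,2),\quad\tilde p_1=(\tfrac52,\tfrac12).$$

The equations say that, among recorded subjects, the frailty and the first recorded age have the same joint law in both models. Later events have intensity $V$ in both. An affine change of age transfers the example to $[L,R]$.

(ii) Let $\lambda_s=1$ for even $s$ and $\lambda_s=2$ for odd $s$, and let $\tilde\lambda_s=\lambda_{s+1}$. Let $N(L)$ be 0 or 1 with equal probability, independently of an exponential frailty. The two models differ only by an exchange of the two initial strata. ∎

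## Appendix B: Asymptotic Proofs for Theorem 2

Conditions (I) and (III) hold throughout. By continuity, for $k=K-1$ the differences $\alpha_i-\gamma_i$ are nonzero and have a common sign.

### B.1 The population equations

Define

$$Q_i(v;x)=\frac{\phi_i(v;x)}{\phi_{i+1}(v;x)}=\frac{e^{vx_i}-1}{1-e^{-vx_{i+1}}}.$$

Then

$$Q_i(v;x)\sim e^{vx_i}\quad(v\to\infty),\qquad Q_i(v;x)\sim e^{vx_{i+1}}\quad(v\to-\infty).\tag{11}$$

In particular, $D(\cdot\,;x,y)$ is a nonzero exponential sum when $x_1\ne y_1$, so it has finitely many zeros.

**Lemma B.1.** *Representation (7) holds with nonnegative measures satisfying $\int e^v(p+q)(dv)<\infty$. The measure $p$ has infinite support, and $q=0$ if $k\le K-2$.*

*Proof.* The integrands in (5) and (6) vanish for subjects without events. We may therefore take population expectations and divide by $\Pr\{N(L,R]\ge1\}$.

In (5), a selected subject is in stratum $K-1$ or $K$ just after $t_0$. Given $V=v$, the respective probabilities of $T\le t$ are $u(vA(t))$ and $u(vB(t))$. After $T$ the stratum is $K$, so (4) gives (7). The measure $p$ equals $e^{-v}p_0(dv)$ times a bounded positive function of $v$.

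In (6), a nonzero integrand requires an event in $(t_5,t_7]$, so (4) again applies. On $\mathcal E_k$, the stratum just after $t_5$ is $K-1$ if $N(L)=0$ and is $K$ otherwise. Given $V=v$ and the history up to $t_5$, the mean of $\xi(v)$ is $D(v;\alpha^+,\gamma^+)^2$ in the first case and zero in the second.

It remains to consider a subject with $N(L)=0$ and $N(L,t_0]=k$. Their weighted probability of exactly one event in $(t_0,t_4]$, occurring by $t$, is

$$\int_{t_0}^tv\lambda_k(y)\,e^{-v\Lambda_k(t_0,y)}e^{-v\Lambda_{k+1}(y,t_4)}e^{-v\Lambda_{k+1}(t_0,y)}\,dy=e^{-v\Lambda_{k+1}(t_0,t_4)}u(vA(t)).$$

The probabilities of the required counts in $(L,t_0]$ and $(t_4,t_5]$ are positive and do not involve $t$. Hence $q=0$, and $p$ equals $e^{-v}D(v;\alpha^+,\gamma^+)^2p_0(dv)$ times a bounded positive function. Its support is infinite because $D$ has finitely many zeros. ∎

It follows that $\Gamma(t,\cdot)$ is analytic on $(-1,\infty)$. By (9), $H'>0$ on $[-\delta,5\delta]$.

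**Lemma B.2.** *The zeros of $m$ in $(0,\infty)^4$ are $\alpha$ and $\gamma$ if $k=K-1$, and only $\alpha$ if $k\le K-2$. In both cases $\dot m(\alpha)$ is injective.*

*Proof.* We have $m_j(x)(\theta)=\int e^{-\theta v}\Delta_j(v;x)\,p(dv)$, where $\Delta_j$ is the determinant in (8) with $G_i$ replaced by $\phi_i(v;\alpha)$. Laplace transforms are unique, $p$ has infinite support, and $\Delta_j$ is an exponential sum. Therefore $m(x)=0$ if and only if every $\Delta_j(\cdot\,;x)$ vanishes on $\mathbb R$. Likewise, $\dot m(\alpha)e=0$ forces the directional derivative of each $\Delta_j$ at $\alpha$ to vanish on $\mathbb R$, since that derivative is $v$ times an exponential sum.

The derivative of $\log Q_i$ at $\alpha$ in direction $e$, divided by $v$, is

$$\ell_i(v)=\frac{e_i}{1-\exp(-v\alpha_i)}-\frac{e_{i+1}}{\exp(v\alpha_{i+1})-1}.$$

It tends to $e_i$ as $v\to\infty$ and to $e_{i+1}$ as $v\to-\infty$.

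*The case $k\le K-2$.* The determinants vanish exactly when $Q_j(\cdot\,;x)=Q_j(\cdot\,;\alpha)$ for $j=1,2,3$. By (11), this means $x=\alpha$. Their derivatives vanish only if every $\ell_j$ is zero, which gives $e=0$.

*The zeros when $k=K-1$.* Divide each column of $\Delta_j$ by its middle entry. The columns become $(Q_j,1,1/Q_{j+1})'$, evaluated at $\alpha$, $x$ and $\gamma$.

Consider the six numbers $y_2-z_3$, where $(y,z)$ runs over ordered pairs of different columns. By (11), the six terms of the second determinant are asymptotic to $\pm e^{v(y_2-z_3)}$ as $v\to\infty$. The same is true of the first determinant as $v\to-\infty$. If both vanish identically, the maximum and the minimum of these six numbers must each be attained at least twice.

The claim is symmetric in $\alpha$ and $\gamma$, so assume $\alpha_i<\gamma_i$. Put

$$b=\gamma_2-\alpha_2>0,\quad c=\gamma_3-\alpha_3>0,\quad \zeta=x_2-\alpha_2,\quad\eta=x_3-\alpha_3.$$

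After a common shift, the six numbers are

$$b,\quad\zeta,\quad b-\eta;\qquad -c,\quad\zeta-c,\quad-\eta.$$

Each number in the first group exceeds the corresponding number in the second. Thus the maximum occurs twice in the first group, and the minimum occurs twice in the second.

- If $\eta>0$, the maximum forces $\zeta=b$, and then the minimum forces $\eta=c$.
- If $\eta\le0$, the minimum forces $\zeta=0$, and then the maximum forces $\eta=0$.

So $(x_2,x_3)=(y_2,y_3)$ for some $y\in\{\alpha,\gamma\}$. Let $z$ be the other vector. Up to sign, the two determinants are now

$$\{Q_1(x)-Q_1(y)\}\Big\{\frac1{Q_2(y)}-\frac1{Q_2(z)}\Big\},\qquad\Big\{\frac1{Q_3(x)}-\frac1{Q_3(y)}\Big\}\{Q_2(y)-Q_2(z)\}.$$

The second factors are nonzero for large $|v|$. By (11), $x_1=y_1$ and $x_4=y_4$.

*The derivative when $k=K-1$.* Put $\omega_i=Q_i(v;\gamma)/Q_i(v;\alpha)$. Vanishing of the derivatives means

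$$\ell_j\,(1-1/\omega_{j+1})=\ell_{j+1}\,(\omega_j-1),\qquad j=1,2.\tag{12}$$

Suppose $\alpha_i>\gamma_i$. As $v\to\infty$, every $\omega_i$ tends to 0, so $e_1=e_2=0$. As $v\to-\infty$, every $\omega_i$ tends to infinity, so $e_3=e_4=0$.

Suppose $\alpha_i<\gamma_i$. As $v\to\infty$, every $\omega_i$ tends to infinity, so $e_2=e_3=0$. Then $\ell_2\equiv0$, and (12) gives $\ell_1=\ell_3=0$ for large $|v|$. Hence $e=0$. ∎

### B.2 Asymptotic linearity on a fine grid

Call a grid *fine* if all the true cell increments estimated in Algorithm 1 are at most $\delta$. By (I), every grid with $d$ large enough is fine.

Call an estimator of a function *linear* if its error equals $(\mathbb P_n-P)\psi_t+o_p(n^{-1/2})$ uniformly in the argument $t$, where $\{\psi_t\}$ is a uniformly bounded Donsker class. Linearity is preserved by finite sums with bounded deterministic coefficients, and by integration in $t$ against kernels with uniformly bounded $L^1$ norms. This follows because sums, convex hulls and sequential pointwise closures of bounded Donsker classes are Donsker (van der Vaart and Wellner, 1996, Section 2.10). Our influence functions are right-continuous in age and continuous in $\theta$, so the integrals are pointwise limits of finite sums.

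On a fine grid, we prove the following by backward induction: each $\widehat\Lambda_k$ is linear, and with probability tending to one its total variation is bounded by a constant and the grid is not rejected.

**The last stratum.** Given $V=v$ and $N(L,\tau_1]\ge K$, the event in the numerator of (3) has probability $v\Lambda_K(a,b)e^{-v\Lambda_K(\tau_1,R)}$. The population ratio is therefore $\Lambda_K(a,b)$. Donsker's theorem gives linearity, and $\widehat\Lambda_K$ is monotone. Step 1 accepts with probability tending to one.

Now assume the claim for all strata above $k$, and fix a block.

**Step (a).** Restrict $\theta$ to $[-2\delta,12\delta]$. With probability tending to one, this interval contains every argument of $\widehat\Gamma$ used in $\widehat m$, $\widehat H$ and $\widehat J$. The estimator $\widehat\Gamma(t,\theta)$ is a sum of a fixed number of terms

$$\pm\,\mathbb P_nf_{t,\widehat g},\qquad f_{t,g}=I_{\mathcal C}\,I(T\le t)\{-g(T)\}^M,$$

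where $\mathcal C$ is a fixed event. In (5), $\widehat g=\theta$. In (6), $\widehat g$ is $\theta+\widehat\Lambda_{k+1}(t_0,\cdot)$ plus a sum of at most five estimated cell increments. Since $22\delta<1/2$, with probability tending to one $\widehat g$ takes values in $[-1/2,1/2]$ and has variation bounded by a constant.

Such functions have $L^2$ bracketing entropy $O(1/\epsilon)$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). On $[-1/2,1/2]$, the maps $y\mapsto(-y)^M$ and their first two derivatives are bounded uniformly in $M$. The class $\{f_{t,g}\}$ therefore has entropy of the same order and is Donsker. Asymptotic equicontinuity and a Taylor expansion give, uniformly in $(t,\theta)$,

$$\mathbb P_nf_{t,\widehat g}-Pf_{t,g}=(\mathbb P_n-P)f_{t,g}-P\big[I_{\mathcal C}I(T\le t)M\{-g(T)\}^{M-1}(\widehat g-g)(T)\big]+o_p(n^{-1/2}),$$

where the last integrand is zero if $M=0$. On the block, $T$ has a density. The second term is thus an integral of the error of a linear estimator, and $\widehat\Gamma$ is linear.

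The same bounds show that $\partial_\theta\widehat\Gamma\to\partial_\theta\Gamma$ uniformly in probability, and that the variation of $\widehat\Gamma$ in $t$ is uniformly bounded. For any linear estimator $\widehat\theta$, the mean value theorem then gives

$$\widehat\Gamma(t,\widehat\theta)-\Gamma(t,\theta)=(\widehat\Gamma-\Gamma)(t,\theta)+\partial_\theta\Gamma(t,\theta)(\widehat\theta-\theta)+o_p(n^{-1/2})\tag{13}$$

uniformly. Consequently $\widehat m$ is linear uniformly over $x\in[0,\delta]^4$, and $\dot{\widehat m}$ is uniformly consistent.

**Steps (b) and (c).** Since $\alpha\in(0,\delta]^4$, we may compare the criterion at $\tilde x$ with its value at $\alpha$. The minimum is $O_p(n^{-1/2})$, so the grid is accepted with probability tending to one. Moreover,

$$\widehat\rho(\tilde x)=O_p(1),\qquad\|m(\tilde x)\|=O_p(n^{-1/2}).$$

With arbitrarily high probability, $\tilde x$ therefore lies in a fixed compact subset of $(0,\delta]^4$ that excludes $\gamma$ when $k=K-1$. On such a set, Lemma B.2 gives $\|m(x)\|\ge c|x-\alpha|$ for some $c>0$. Hence $\tilde x-\alpha=O_p(n^{-1/2})$.

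Write $\dot m=\dot m(\alpha)$ and let $\dot m^*$ be its adjoint. Then $\widehat m(\tilde x)=\widehat m(\alpha)+\dot m(\tilde x-\alpha)+o_p(n^{-1/2})$. Substitution in the least squares step gives

$$\widehat\alpha-\alpha=-(\dot m^*\dot m)^{-1}\dot m^*\,\widehat m(\alpha)+o_p(n^{-1/2}).$$

So $\widehat\alpha$ is linear.

**Step (d).** By (13), $\widehat H$ and $\widehat J$ are linear. Also $\widehat H'\to H'>0$ uniformly in probability, and $A(t)\in[0,4\delta]$. With probability tending to one, $\widehat A=\widehat H^{-1}\circ\widehat J$. The mean value theorem and (9) give, uniformly in $t$,

$$\widehat A(t)-A(t)=\frac{(\widehat J-J)(t)-(\widehat H-H)(A(t))}{H'(A(t))}+o_p(n^{-1/2}).$$

Thus $\widehat A$ is linear. The variation of $\widehat J$ is bounded because $\widehat\Gamma$ has bounded variation in $t$ and is Lipschitz in $\theta$, while $\widehat B$ is monotone. The map $\widehat H^{-1}$ is Lipschitz, so $\widehat A$ has bounded variation too. Summing over the finitely many blocks completes the induction.

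### B.3 Choice of grid and resampling

We show that a grid that is not fine is rejected with probability tending to one. Let $k$ be the largest stratum with a cell increment above $\delta$. If $k=K$, Step 1 rejects the grid by consistency.

Otherwise, consider a block containing such a cell. The conclusion of Step (a) for $\widehat m$ uses only the higher strata, so

$$\sup_{x\in[0,\delta]^4}\|\widehat m(x)-m(x)\|=O_p(n^{-1/2}).$$

We use the inequality of Łojasiewicz (1959). If $f$ is real analytic on an open set and has nonempty zero set $\mathcal Z$, then on each compact subset $|f(x)|\ge c\operatorname{dist}(x,\mathcal Z)^b$ for some $b,c>0$.

Apply it to $\|m\|^2$, which vanishes at 0, on a small neighbourhood of $[0,\delta]^4$ that excludes $\alpha$. By Lemma B.2, each zero there has a nonpositive coordinate or, when $k=K-1$, equals $\gamma$. Let $\rho$ be the penalty with $\gamma$ in place of $\widehat\gamma$. We obtain $\|m(x)\|\ge c'\rho(x)^{-b'}$ on $(0,\delta]^4$ for some $b',c'>0$.

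Acceptance requires $\widehat\rho(\tilde x)\le\log n$ and $\|\widehat m(\tilde x)\|\le\varepsilon_n$. Outside an event of vanishing probability, these imply

$$c'(2\log n)^{-b'}\le\|m(\tilde x)\|\le2\varepsilon_n.$$

This is impossible for large $n$.

Only finitely many grids precede the first fine one. Algorithm 1 therefore selects that grid with probability tending to one, and Section B.2 proves part (i).

For part (ii), the argument above used only two properties of $\mathbb P_n$. It is a probability measure, and $\sqrt n(\mathbb P_n-P)$ is asymptotically tight and equicontinuous on bounded Donsker classes. The normalized Poisson-weighted empirical measure has both properties, by the multiplier central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.9.2). With probability tending to one it selects the same grid, and it has the same expansion. Subtracting the two expansions gives

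$$\sqrt n(\widehat\Lambda^W-\widehat\Lambda)=n^{-1/2}\sum_{i=1}^n(W_i-1)\{\psi(X_i)-P\psi\}+o_p(1),$$

where $X_i$ is the record of subject $i$ and $\psi$ ranges over the influence functions from part (i). The multipliers $W_i-1$ have mean zero, variance one and all moments finite. For such multipliers and a Donsker class, the sum converges conditionally, in probability, to the same Gaussian limit as $\sqrt n(\mathbb P_n-P)\psi$ (van der Vaart and Wellner, 1996, Theorem 2.9.6). ∎
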